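\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Pc}{\widehat{P}}
\newcommand{\resc}{\rho_{\rm esc}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}

\title{The optimal rate of $V$-geometric ergodicity\\ via escape rates and finite truncations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be a Markov kernel with invariant probability measure $\pi$. We determine the best rate $\rho_*$ of $V$-geometric ergodicity of $P$ over all weights $V$. It is the maximum of the $\beta$-mixing rate $\rho_\beta$ and of the rate of escape from sets of small measure. For every reversible kernel, $\rho_*=\rho_\beta$. In general, a total variation bound $M(x)\rho^n$ with $\pi(M^p)<\infty$ implies $\rho_*\le\rho^{p/(p+1)}$, and this exponent is optimal for every $p>0$. In particular $\rho_\beta\le\rho_*\le\sqrt{\rho_\beta}$, and both bounds are attained. For $p\geq1$ the weight and the constants are explicit and do not depend on the state space. Finally, for an irreducible recurrent stochastic matrix, $\rho_*$ is the upper limit of the second eigenvalues of its finite truncations. This requires neither reversibility nor a drift condition.
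\end{abstract}

%==========================================================
\section{Introduction}
%==========================================================

Let $P$ be a Markov kernel on a standard Borel space $(\X,\cX)$, with an invariant probability measure $\pi$, and let $(X_n)_{n\ge0}$ be the associated chain. The variation of a signed measure $\mu$ is denoted by $|\mu|$, and $\|\mu\|_{TV}:=|\mu|(\X)$. A \emph{weight} is a measurable function $V:\X\to[1,+\infty]$ such that $\pi(V)<\infty$. We say that $P$ is $V$-geometrically ergodic with rate $r\in(0,1)$ and constant $C$ if
\begin{equation}\label{V}
\forall n\ge0,\ \forall x\in\{V<\infty\},\qquad |P^n(x,\cdot)-\pi|(V)\le C\,r^n\,V(x). \tag{$V$}
\end{equation}
The set $\{V<\infty\}$ is then absorbing and has full measure. On this set, (\ref{V}) is the usual operator bound on the supremum space weighted by $V$. Let $\rho_V$ be the infimum of the rates in (\ref{V}), with $\rho_V:=1$ if there is none, and put
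$$\rho_*\equiv\rho_*(P):=\inf\{\rho_V : V \text{ is a weight}\}.$$
Any method that concludes with an inequality (\ref{V}) is limited by $\rho_*$. This applies to the drift and minorization bounds of \cite{MT94,Bax05}, and to the procedure of Herv\'e and Ledoux \cite{HL14}, which combines finite-rank approximations with the Keller--Liverani theorem \cite{KL99}.

Two other rates can be defined without any weight. Set $d_n(x):=\|P^n(x,\cdot)-\pi\|_{TV}$ and, for $H\in\cX$, $e_n(H):=\PP_\pi(X_0\in H,\ldots,X_n\in H)$. The \emph{$\beta$-mixing rate} and the \emph{escape rate} are
$$\rho_\beta:=\limsup_n\,\pi(d_n)^{1/n},\qquad
\resc:=\lim_{\varepsilon\downarrow0}\ \sup_{\pi(H)\le\varepsilon}\ \limsup_n\, e_n(H)^{1/n}.$$
The first one is the actual rate of convergence in total variation, averaged over the starting point. We address three questions.
\begin{enumerate}[(Q1)]\itshape
\item What is the value of $\rho_*$? When is it equal to $\rho_\beta$?
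\item Suppose that a geometric bound on $d_n$ is known. Which rate in \emph{(\ref{V})} does it imply, and with which weight and constant?
\item When $\X$ is countable, do the eigenvalues of finite truncations of $P$ determine $\rho_*$, if nothing is known about drift or about the essential spectrum?
\end{enumerate}

They are answered in Sections~\ref{sec-exact}, \ref{sec-TV} and \ref{sec-trunc}, as follows.
\begin{enumerate}[(i)]\itshape
\item For every kernel, $\rho_*=\max(\rho_\beta,\resc)$ (Theorem~\ref{th-exact}). If $P$ is reversible, then $\rho_*=\rho_\beta$.
\item If $d_n\le M\rho^n$ with $\pi(M^p)<\infty$, then $\rho_*\le\rho^{p/(p+1)}$ (Theorem~\ref{th-TV}). Consequently
\begin{equation}\label{sqrt}
\rho_\beta\le\rho_*\le\sqrt{\rho_\beta}.
\end{equation}
None of these exponents can be improved (Proposition~\ref{pro-tent}).
\item For an irreducible recurrent matrix, $\rho_*$ is the upper limit of the second eigenvalues of the finitely supported matrices $0\le\Pc\le P$, as $\Pc$ increases to $P$ (Theorem~\ref{th-trunc}).
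\end{enumerate}
Thus a well chosen weight loses nothing for a reversible chain. For a general chain it loses at most a factor two in $\ln(1/\rho_\beta)$, and for some chains every weight loses this factor. Section~\ref{sec-corners} examines what remains of (iii) when only the northwest corners of $P$ are used.

We now review related work. Geometric convergence in total variation, exponential $\beta$-mixing, geometric drift, and (\ref{V}) for some weight are equivalent for irreducible aperiodic chains. This is the outcome of \cite{Ken59,VJ62,NTw78,NTu82,MT93,RR97}, and 34 such conditions are collected in \cite{GLR22}. These equivalences do not keep track of the rate. The quantitative literature \cite{MT94,Bax05,Bed13} goes from given drift and minorization conditions to (\ref{V}), and it is shown in \cite{QH21} that one-step conditions may be far from the true rate. The inequality $\rho_\beta\le\rho_V$ is elementary (see e.g.\ \cite{WA24}). For reversible kernels, the $L^2$ rate is at most $\rho_V$ \cite{Bax05}, and it is matched with total variation rates in \cite{Chen00,RT01}. We know of no earlier result that bounds $\rho_*$ from above by a power of the total variation rate for general kernels.

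Essential spectral radii on weighted spaces are related to the behaviour of the chain outside finite or compact sets in \cite{MS95,Wu04,IR06}. The rate $\resc$ is a measure-theoretic form of that idea. Concerning (Q3), Rosenthal \cite{Ros96} passes from the second eigenvalues of finite chains to the infinite chain under reversibility. Reversibility is removed in \cite{HL14}, at the price of a uniform drift condition and of a bound on the essential spectral radius. Here both are consequences of the eigenvalue bounds.

Two classical tools are used throughout. One is the first-entrance last-exit decomposition \cite{MT93,Bax05}. The other is the inversion of a renewal equation, which goes back to Kendall \cite{Ken59} and is used in operator form in \cite{Sar02}.

%==========================================================
\section{Notations and preliminary results}
%==========================================================

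For $G\in\cX$, put $\sigma_G:=\inf\{n\ge0:X_n\in G\}$ and $\tau_G:=\inf\{n\ge1:X_n\in G\}$. The symbol $1_G$ also denotes multiplication by the indicator of $G$. We write $\Pi f:=\pi(f)1_\X$, and $\|\cdot\|_2$ for the norm and the operator norm on $L^2(\pi)$. Set $\rho_2:=\lim_n\|P^n-\Pi\|_2^{1/n}$. The time reversal $P^*$ is a Markov kernel such that $\pi(dy)P^*(y,dx)=\pi(dx)P(x,dy)$.

All our weights come from the following form of the first-entrance last-exit decomposition.

\begin{pro}\label{pro-dec}
Let $r\in(0,1)$, let $G\in\cX$ satisfy $\PP_\pi(\sigma_G<\infty)=1$, and set $V(x):=\EE_x[r^{-\sigma_G}]$. Assume that
$$a:=\sup_{x\in G}\sum_{n\ge0}r^{-n}\,|P^n(x,\cdot)-\pi|(G)<\infty,\qquad b:=\sup_{x\in G}PV(x)<\infty.$$
Then $V$ is a weight, $PV\le rV+b1_G$, and \emph{(\ref{V})} holds with rate $r$ and constant
$$C:=1+\frac br\Big(a+\frac r{1-r}\Big).$$
\end{pro}

\begin{proof}
The Markov property gives $PV(x)=r\,\EE_x[r^{-\tau_G}]$. Hence $PV=rV$ outside $G$, and the drift inequality follows. Define the kernels
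$$B_jf(x):=1_G(x)\,\EE_x[f(X_j);\tau_G>j],\qquad N_nf(x):=\EE_x[f(X_n);\sigma_G>n].$$
By the Markov property again,
$$B_jV\le \frac br\,r^j\,1_G,\qquad N_nV(x)=r^n\,\EE_x[r^{-\sigma_G};\sigma_G>n].$$
Decomposing at the last visit to $G$, we get $P^n=N_n+\sum_{j=0}^nP^{n-j}B_j$. Integrate against $\pi$ and let $n\to\infty$. This gives $\pi=\sum_{j\ge0}\pi B_j$, so that $r\pi(V)\le b/(1-r)$.

For $y\in G$ we have
$$P^n(y,\cdot)-\pi=\sum_{j\le n}\big(P^{n-j}(y,\cdot)-\pi\big)B_j-\sum_{j>n}\pi B_j,$$
and therefore $|P^n(y,\cdot)-\pi|(V)\le(C-1)r^n$. For any $x$ with $V(x)<\infty$, decomposing at time $\sigma_G$ yields
$$|P^n(x,\cdot)-\pi|(V)\le(C-1)\,\EE_x[r^{n-\sigma_G};\sigma_G\le n]+N_nV(x)+\pi(V)\,\PP_x(\sigma_G>n).$$
Since $r\pi(V)\le C-1$, the last two terms add up to at most $Cr^n\,\EE_x[r^{-\sigma_G};\sigma_G>n]$. This proves (\ref{V}).
\end{proof}

Conversely, (\ref{V}) forces the chain to leave every set of small measure quickly.

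\begin{lem}\label{lem-esc}
Assume \emph{(\ref{V})} with rate $r$, and let $r'\in(r,1)$. There exist $\varepsilon>0$ and $C'$ such that, whenever $\pi(H)\le\varepsilon$,
$$\forall n\ge1,\ \forall x\in\X,\qquad \PP_x(X_1\in H,\ldots,X_n\in H)\le C'\,r'^{\,n}\,V(x).$$
\end{lem}

\begin{proof}
Choose $m$ with $Cr^m\le r'^{\,m}/2$. Choose $\varepsilon$ such that $\pi(H)\le\varepsilon$ implies $\pi(1_HV)\le r'^{\,m}/2$. Then $P^m(1_HV)\le\pi(1_HV)+Cr^mV\le r'^{\,m}V$. With $k:=\lfloor n/m\rfloor$, the probability above is at most $(P^m1_H)^kV(x)\le r'^{\,km}V(x)$.
\end{proof}

%==========================================================
\section{From escape rates to weights: solution to (Q1)}\label{sec-exact}
%==========================================================

\begin{theo}\label{th-exact}
For every Markov kernel $P$ with invariant probability measure $\pi$,
$$\rho_*=\max(\rho_\beta,\resc).$$
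Moreover, for each $r\in(\rho_*,1)$ there is a set $G$ such that the weight $V(x):=\EE_x[r^{-\sigma_G}]$ satisfies \emph{(\ref{V})} with rate $r$, and $PV\le rV+b1_G$ for some $b<\infty$.
\end{theo}

The definitions of $\rho_\beta$ and $\resc$ only give bounds in $L^1(\pi)$, whereas Proposition~\ref{pro-dec} needs bounds that are uniform on $G$. Removing the bad points from $G$ lengthens the return times and creates new bad points. The main step is to show that this process leaves a large set.

\begin{proof}
If (\ref{V}) holds with rate $r$, then $\pi(d_n)\le C\pi(V)r^n$, and Lemma~\ref{lem-esc} gives $\resc\le r$. Thus $\rho_*\ge\max(\rho_\beta,\resc)$.

Now let $\max(\rho_\beta,\resc)<r<1$. The function $A:=\sum_{n\ge0}r^{-n}d_n$ is $\pi$-integrable. For $H\in\cX$ put
$$W_H(x):=\EE_x[r^{-\sigma_{\X\setminus H}}]=1+\sum_{n\ge0}(r^{-n-1}-r^{-n})\,\PP_x(X_0\in H,\ldots,X_n\in H).$$
The map $H\mapsto W_H$ is nondecreasing, and $W_{H_k}\uparrow W_H$ when $H_k\uparrow H$. Since $r>\resc$, there is $\varepsilon_0\in(0,1)$ such that $\pi(W_H)<\infty$ whenever $\pi(H)\le\varepsilon_0$.

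We claim that, for some $\varepsilon\in(0,\varepsilon_0)$,
$$\Lambda:=\sup\{\pi(W_H):\pi(H)\le\varepsilon\}<\infty.$$
Otherwise there are sets $S_k$, $k\geq1$, with $\pi(S_k)\le2^{-k}\varepsilon_0$ and $\pi(W_{S_k})\ge k$. Their union $S$ satisfies $\pi(S)\le\varepsilon_0$ and $\pi(W_S)=\infty$, which is impossible.

Set $b:=2\Lambda/\varepsilon$, and define
$$H_0:=\{A>2\pi(A)/\varepsilon\},\qquad H_{k+1}:=H_0\cup\{PW_{H_k}>b\}.$$
By induction and monotonicity, the sets $H_k$ increase. We have $\pi(H_0)\le\varepsilon/2$. If $\pi(H_k)\le\varepsilon$, then invariance of $\pi$ and Markov's inequality give
$$\pi(H_{k+1})\le\varepsilon/2+\Lambda/b=\varepsilon.$$
Hence $H:=\bigcup_kH_k$ has measure at most $\varepsilon$, and $V:=W_H$ is integrable. On $G:=\X\setminus H$, the function $A$ is bounded and $PW_{H_k}\le b$ for every $k$. By monotone convergence, $PV\le b$ on $G$. Proposition~\ref{pro-dec} concludes the proof.
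\end{proof}

\begin{cor}\label{cor-rev}
The following assertions hold.
\begin{enumerate}[(a)]
\item $\rho_*(P^*)=\rho_*(P)$.
\item $\resc\le\rho_2$. If $P$ is reversible, then $\rho_*=\rho_\beta$.
\item Assume that $P(x,dy)=k(x,y)\pi(dy)+u(x)\delta_x(dy)$ for $\pi$-a.e.\ $x$, with $k,u\ge0$. Then $\rho_*\le\rho_2$, with equality if $P$ is reversible.
\end{enumerate}
\end{cor}

Assertion (c) covers all discrete chains. It also covers all Metropolis--Hastings kernels whose target and proposal have densities with respect to a common $\sigma$-finite measure. For these kernels, weights reach the exact $L^2$ rate.

\begin{proof}
(a) The number $\pi(d_n)$ is the total variation distance between the stationary law of $(X_0,X_n)$ and $\pi\otimes\pi$. Both it and $e_n(H)$ are invariant under time reversal.

(b) We have $e_{jm}(H)\le\|1_HP^m1_H\|_2^j\le(\pi(H)+\|P^m-\Pi\|_2)^j$. Letting $j\to\infty$, $\pi(H)\to0$ and $m\to\infty$ in turn gives $\resc\le\rho_2$. Let $P$ be reversible, and let $f$ be real and bounded with $\pi(f)=0$. Then $\langle f,P^{2n}f\rangle\le\sup|f|^2\,\pi(d_{2n})$, so the spectral measure of $f$ is carried by $[-\rho_\beta,\rho_\beta]$. By density, $\rho_2\le\rho_\beta$, as is well known. Hence $\resc\le\rho_\beta$.

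(c) In view of (b), it suffices to prove $\rho_\beta\le\rho_2$ when $\rho_2<1$. After changing $k$, we may assume that $u$ vanishes at the atoms of $\pi$. If $\pi(u>t)>0$, then $\{u>t\}$ contains sets $H$ of arbitrarily small positive measure, and $e_n(H)\ge t^n\pi(H)$. Thus $u\le\resc\le\rho_2$ almost everywhere.

Write $P=K+N$, where $K(x,dy):=\min(k(x,y),L)\pi(dy)$ and $L>0$. For fixed $m$ we have $N^m=u^m+S$, where $0\le S\le P^m$ and
$$\eta:=\pi(S1_\X)\le m\iint(k-L)^+\,d\pi\,d\pi\xrightarrow[L\to\infty]{}0.$$
Let $f,g\ge0$ have unit norm in $L^2(\pi)$, and put $f':=f1_{\{f>t\}}$, $g':=g1_{\{g>t\}}$. Then $\pi(f'),\pi(g')\le1/t$, and by the Cauchy--Schwarz inequality
$$\langle g,Sf\rangle\le\langle g',P^mf'\rangle+t\langle g,S1_\X\rangle+t\langle1_\X,Sf\rangle\le t^{-2}+\|P^m-\Pi\|_2+2t\sqrt\eta.$$
It follows that $\limsup_{L\to\infty}\|N^m\|_2\le\rho_2^m+\|P^m-\Pi\|_2$. Given $r\in(\rho_2,1)$, we can therefore choose $m$ and then $L$ so that $\|N^n\|_2=O(r^n)$. Finally, $P^n=N^n+\sum_{j<n}N^jKP^{n-1-j}$, and $K$ has a density bounded by $L$. Hence
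$$\pi(d_n)\le2\pi(N^n1_\X)+L\sum_{j<n}\pi(N^j1_\X)\,\|P^{n-1-j}-\Pi\|_2=O(nr^n).\qedhere$$
\end{proof}

\begin{rem}
The rates obtained in \cite{HL14} exceed both the drift coefficient of $V$ and the essential spectral radius of $P$ on the weighted space. For the weight of Theorem~\ref{th-exact}, both numbers are at most $r$. So this threshold can be brought down to any $r>\rho_*$ by a change of weight.
\end{rem}

%==========================================================
\section{From total variation to weights: solution to (Q2)}\label{sec-TV}
%==========================================================

\subsection{The exponent $p/(p+1)$}

\begin{theo}\label{th-TV}
Let $p\in(0,\infty)$ and $\rho\in(0,1)$. Assume that there is a measurable function $M:\X\to[1,+\infty]$ such that $\pi(M^p)<\infty$ and
\begin{equation}\label{TV}
\forall n\ge0,\ \forall x\in\X,\qquad \|P^n(x,\cdot)-\pi\|_{TV}\le M(x)\,\rho^n. \tag{$TV$}
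\end{equation}
\begin{enumerate}[(a)]
\item We have $\rho_*\le\rho^{p/(p+1)}$.
\item Assume that $p\ge1$, and put $\|M\|_p:=\pi(M^p)^{1/p}$. Let $r\in(\rho^{p/(p+1)},1)$, and let $m\geq1$ be an integer such that
$$12\,\|M\|_p\,\big(\rho\,r^{-1-1/p}\big)^m\le1.$$
Set $Z:=r^{-m}$, $L:=(4Z)^{1/p}\|M\|_p$, $G:=\{M\le L\}$ and $V(x):=\EE_x[r^{-\sigma_G}]$. Then
$$V\le\max(1,4ZM/L),\qquad PV\le rV+4rZ\,1_G,$$
and \emph{(\ref{V})} holds with rate $r$ and constant
$$C:=1+4Z\Big(\frac L{1-\rho/r}+\frac r{1-r}\Big).$$
\end{enumerate}
\end{theo}

In (b), the weight is finite wherever $M$ is. With the smallest admissible $m$, the constant $C$ depends only on $(p,\rho,r,\|M\|_p)$, and it grows polynomially in $\|M\|_p$.

To deduce (\ref{sqrt}), take any $\rho\in(\rho_\beta,1)$ and apply the theorem with $p=1$ and $M:=1+\sum_n\rho^{-n}d_n$.

\begin{proof}[Proof of (b)]
Put $H:=\X\setminus G$ and $Q:=P^m$. The choice of $m$ and $L$ gives $LZ\rho^m\le1/3$. Since $L\ge1$ and $p\ge1$, we obtain
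\begin{equation}\label{three}
\sum_{n\ge1}(Z\rho^m)^n\le\frac1{2L},\qquad \pi(H)\le\frac1{4Z},\qquad \pi(1_HM)\le\frac L{4Z}.
\end{equation}
Let $\pi_G$ be the (unnormalized) restriction of $\pi$ to $G$. For $|z|\le Z$ and $M(x)<\infty$, define a complex measure on $G$ by
$$\mu_x(z):=\sum_{n\ge1}z^n\big(Q^n(x,\cdot)-\pi\big)\big|_G .$$
By (\ref{TV}) and (\ref{three}), its total variation is at most $M(x)/(2L)$. Let $D(z)$ be the operator on bounded measurable functions on $G$ whose kernel is $y\mapsto\mu_y(z)$. It has norm at most $1/2$. Hence
$$h(z):=(I+D(z))^{-1}1_G$$
is holomorphic in $|z|<Z$, with supremum norm at most $2$.

Let $T:=\inf\{n\ge1:X_{nm}\in G\}$. For $|z|<1$, set
$$\nu_x(z):=\sum_{n\ge1}z^n\,\PP_x(T=n,\,X_{nm}\in\cdot\,),\qquad g_x(z):=\sum_{n\ge0}z^n\,\PP_x(T>n).$$
Then $\nu_x(1_G)=1-(1-z)g_x$, where we omit the argument $z$. Decomposing $Q^n(x,\cdot)|_G$ at time $T$ gives the renewal equation
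$$\frac z{1-z}\,\pi_G+\mu_x=\nu_x(I+D)+\frac z{1-z}\,\nu_x(1_G)\,\pi_G .$$
Equivalently, $\nu_x(I+D)=z\,g_x\,\pi_G+\mu_x$. We apply this identity to $h$ and use $\pi_G(h)=1-\pi(H)-\pi_G(Dh)$. The result is
\begin{equation}\label{gx}
\big(1-z\,\pi(H)-z\,\pi_G(Dh)\big)\,g_x=1-\mu_x(h).
\end{equation}

Invariance of $\pi$ gives $\int\pi(dy)\,\mu_y(z)=0$. Thus the integral over $G$ can be replaced by one over the small set $H$. For $|z|<Z$,
$$|\pi_G(Dh)|=\Big|\int_H\pi(dy)\,\mu_y(h)\Big|\le\frac{\pi(1_HM)}L\le\frac1{4Z}.$$
So the first factor in (\ref{gx}) has modulus at least $1/2$ on the whole disc $|z|<Z$. Therefore $g_x$ extends holomorphically to this disc, where it is bounded by $2(1+M(x)/L)$. Its Taylor coefficients are nonnegative, so the same bound holds for the sum of the series at $z=Z$. Since $\tau_G\le mT$ and $g_x(Z)\geq1$,
\begin{equation}\label{ret}
\EE_x[r^{-\tau_G}]\le\EE_x[Z^T]=1+(Z-1)g_x(Z)\le2Z\Big(1+\frac{M(x)}L\Big).
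\end{equation}
On $H$, this gives $V\le4ZM/L$. On $G$, it gives $PV\le4rZ$. Proposition~\ref{pro-dec} now applies, with $a\le L/(1-\rho/r)$.
\end{proof}

\begin{proof}[Proof of (a)]
For $p\ge1$ this follows from (b). For $p<1$, we show that time reversal essentially replaces $(\rho,p)$ by $(\rho^p,1/p)$.

Put $\kappa:=\pi(M^p)$ and $d_n^*(y):=\|P^{*n}(y,\cdot)-\pi\|_{TV}$. For $t>0$, let $G_t:=\{M\le t\}$ and $\Delta(y):=|P^{*n}(y,\cdot)-\pi|(G_t)$. The variation of the measure $\pi(dx)(P^n(x,dy)-\pi(dy))$ on $G_t\times\X$ can be computed by conditioning on either coordinate. This gives
$$\pi(\Delta)=\pi(1_{G_t}d_n)\le\kappa\,t^{1-p}\rho^n.$$
Moreover $P^{*n}(y,\X\setminus G_t)\le\pi(\X\setminus G_t)+\Delta(y)$, so that $d_n^*\le2\Delta+2\kappa t^{-p}$. Given $v>0$, choose $t:=(4\kappa/v)^{1/p}$. Then
$$\pi(d_n^*>v)\le\pi(\Delta>v/4)\le\rho^n\,(4\kappa/v)^{1/p}.$$
Consequently the sequence $(\rho^{-pn}d_n^*)_n$ is bounded in $L^q(\pi)$ for every $q\in[1,1/p)$. For $\rho'\in(\rho^p,1)$, the function $M^*:=1+\sum_n\rho'^{-n}d_n^*$ is thus in $L^q(\pi)$, and $d_n^*\le M^*\rho'^{\,n}$. By (b) and Corollary~\ref{cor-rev}(a),
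$$\rho_*(P)=\rho_*(P^*)\le\rho'^{\,q/(q+1)}.$$
Let $\rho'\downarrow\rho^p$ and $q\uparrow1/p$.
\end{proof}

\begin{rem}
The proof of (b) is also a converse to Harris' theorem with absolute constants. Let $W(x):=\EE_x[Z^{\sigma}]$, where $\sigma:=\inf\{n\ge0:X_{nm}\in G\}$. By \emph{(\ref{ret})} and the inequality $LZ\rho^m\le1/3$,
$$P^mW\le Z^{-1}W+4\cdot1_G,\qquad \sup_{x\in G}\|P^m(x,\cdot)-\pi\|_{TV}\le\frac1{3Z}.$$
For $r=\rho^\theta$ with fixed $\theta\in(0,p/(p+1))$, one may take $m$ of order $1+\ln(12\|M\|_p)/\ln(1/\rho)$, whatever the dimension. This should be compared with the limitations of one-step conditions in \cite{QH21}.
\end{rem}

\subsection{Optimality of the exponent}

\begin{pro}\label{pro-tent}
Let $q>0$, $s\in(0,1)$ and $\rho:=s^{1+1/q}$. There is an irreducible aperiodic chain on a countable set that satisfies \emph{(\ref{TV})} with $\pi(M^p)<\infty$ for every $p<q$, and for which
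$$\rho_*=s=\rho^{q/(q+1)}.$$
When $q=1$, this chain has $\rho_\beta=s^2$.
\end{pro}

Fixing $(\rho,p)$ and letting $q\downarrow p$ shows that Theorem~\ref{th-TV}(a) is optimal. The case $q=1$ gives equality in the upper bound of (\ref{sqrt}).

\begin{proof}
Let $(\xi_t)_{t\in\Z}$ be i.i.d.\ with $\PP(\xi_t=1)=s$ and $\PP(\xi_t=0)=1-s$. Let $A_t$ be the number of consecutive ones in $\xi_t,\xi_{t-1},\ldots$, and let $B_t$ be the number of consecutive ones in $\xi_{t+1},\xi_{t+2},\ldots$, each counted up to the first zero. Define
$$X_t:=(+,A_t)\ \text{ if } A_t\le qB_t,\qquad X_t:=(-,B_t)\ \text{ if } A_t>qB_t .$$
Along a run of ones, the process first counts the elapsed time, and then counts down the remaining time.

\emph{Markov property.} Each event $\{X_t=x\}$ is the intersection of an event depending on $\xi^-:=(\xi_u)_{u\le t}$ and an event depending on $\xi^+:=(\xi_u)_{u>t}$. On $\{X_t=(+,i)\}$ we have $X_{t-l}=(+,i-l)$ for $0\le l\le i$, and $\xi_{t-i}=0$. So the past of $X$ is a function of $\xi^-$, while its future is a function of $i$ and $\xi^+$. On $\{X_t=(-,j)\}$ we have $X_{t+l}=(-,j-l)$ for $0\le l\le j$, and $\xi_{t+j+1}=0$. So the future is a function of $\xi^+$, while the past is a function of $j$ and $\xi^-$. Past and future are therefore independent given $X_t$. Thus $X$ is a stationary Markov chain, and each state has positive probability.

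\emph{Total variation.} Put $f(+,i):=\lceil i/q\rceil$ and $f(-,j):=j+1$. The event $\{X_0=x\}$ depends only on $(\xi_u)_{u\le f(x)}$. Couple the conditioned sequence with an unconditioned one so that they agree after time $f(x)$. Let $k:=n-f(x)\ge1$. The two values of $B_n$ coincide. The two values of $X_n$ can differ only if $\xi_{f(x)+1}=\cdots=\xi_n=1$ and $qB_n\ge k$. This has probability at most $s^{k+k/q}=\rho^k$. Hence (\ref{TV}) holds with $M:=2\rho^{-f}$, and the chain is irreducible and aperiodic. Since $\pi(+,i)\le\rho^i$ and $\pi(-,j)\le\rho^{qj}$, we have $\pi(f=l)=O(\rho^{ql})$. So $\pi(M^p)<\infty$ for $p<q$.

\emph{Escape rate.} Let $H_N$ be the set of states whose second coordinate is at least $N$. Then $\pi(H_N)\to0$. If $\xi_u=1$ for $-N<u\le n+N$, then $X_0,\ldots,X_n\in H_N$. Hence $e_n(H_N)\ge s^{n+2N}$ and $\rho_*\ge\resc\ge s$. Theorem~\ref{th-TV} with $p\uparrow q$ gives the reverse inequality.

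If $q=1$, then $d_n\le2(M\rho^n)^p$ for every $p<1$, so that $\rho_\beta\le s^2$. Equality follows from (\ref{sqrt}).
\end{proof}

%==========================================================
\section{From finite truncations to $P$: solution to (Q3)}\label{sec-trunc}
%==========================================================

From now on $\X$ is countable, and $P$ is an irreducible recurrent stochastic matrix. We put $\rho_*:=1$ if $P$ is null recurrent.

A \emph{truncation} of $P$ is a matrix $\Pc$ with finitely many nonzero entries such that $0\le\Pc\le P$. The moduli of its eigenvalues, repeated according to algebraic multiplicity, are denoted by $\lambda_1(\Pc)\ge\lambda_2(\Pc)\ge\cdots$. For a finite set $F$, let $\cT_F$ be the set of truncations that coincide with $P$ on $F\times F$. For $S\subset\X$ we write $P_S:=1_SP1_S$ and $\Pc_S:=1_S\Pc1_S$.

\begin{theo}\label{th-trunc}
For every irreducible recurrent stochastic matrix $P$,
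$$\rho_*(P)=\inf_{F\ \mathrm{finite}}\ \sup_{\Pc\in\cT_F}\lambda_2(\Pc).$$
In particular, $P$ is $V$-geometrically ergodic for some weight if and only if the truncations in some $\cT_F$ have second eigenvalues bounded away from $1$ in modulus.
\end{theo}

By (\ref{sqrt}), the subdominant eigenvalues of truncations are asymptotically confined to the disc of radius $\sqrt{\rho_\beta}$. By Proposition~\ref{pro-tent}, they may reach its boundary.

We use the following notation. Given $F$, put $H:=\X\setminus F$. For a truncation $\Pc$, or for $\Pc=P$, let $\Phi_{\Pc}(z)$ be the restriction to $F\times F$ of $\sum_{n\ge1}z^n\Pc(1_H\Pc)^{n-1}$. Schur's formula shows that, for a truncation,
\begin{equation}\label{schur}
\det(I-z\Pc)=\det(I-z\Pc_H)\,\det(I-\Phi_{\Pc}(z))\qquad\text{if } |z|\,\lambda_1(\Pc_H)<1 .
\end{equation}
Let $U(z)$ be the restriction of $\sum_{n\ge0}z^nP^n$ to $F\times F$. The renewal equation reads
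\begin{equation}\label{ren}
(I-\Phi_P(z))\,U(z)=I\qquad\text{for } |z|<1 .
\end{equation}

\begin{proof}
\emph{Step 1: the right-hand side is at most $\rho_*$.} Let $\rho_*<r'<r<1$, and choose a weight satisfying (\ref{V}) with a rate smaller than $r'$. This weight is finite everywhere. Take $F$ so large that Lemma~\ref{lem-esc} applies to $H$. Then $\lambda_1(\Pc_H)\le r'$ for every truncation, and $\Phi_P$ is holomorphic in $|z|<1/r'$.

On this disc, (\ref{V}) shows that $U(z)$ is a holomorphic matrix plus $(1-z)^{-1}$ times a matrix of rank one. So $\det U$ has no pole there, except at most a simple one at $1$. By (\ref{ren}), $\det(I-\Phi_P)$ has no zero there, except at most a simple one at $1$.

If $F'\supset F$ and $\Pc\in\cT_{F'}$, the coefficients of $\Phi_{\Pc}$ lie between those of $\Phi_{P_{F'}}$ and those of $\Phi_P$. Hence, as $F'\uparrow\X$, we have $\Phi_{\Pc}\to\Phi_P$ uniformly in $|z|\le1/r$ and in $\Pc\in\cT_{F'}$. By Rouch\'e's theorem and (\ref{schur}), for large $F'$ the polynomial $\det(I-z\Pc)$ has at most one zero in $|z|\le1/r$. Thus $\lambda_2(\Pc)<r$.

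\emph{Step 2: eigenvalue bounds imply exponential moments.} Assume that
$$\sup_{\Pc\in\cT_F}\lambda_2(\Pc)<r_0<r<1.$$
This remains true when $F$ is enlarged. By recurrence, $P^n(x,x)>r^n$ for some $x$ and $n$. So we may assume that $P_F$ is irreducible on $F$ and that $\lambda_1(P_F)>r$. Put
$$J:=[1,1/\lambda_1(P_F)],\qquad \Omega:=\{|z|<1/r_0\}\setminus J .$$
The open set $\Omega$ is connected. For $\Pc\in\cT_F$, the Perron--Frobenius theorem shows that $1/\lambda_1(\Pc)$ is a zero of $\det(I-z\Pc)$ and belongs to $J$. It is the only zero in $|z|<1/r_0$, and it is simple.

Let $S\subset H$ be finite. Considering $P_F+P_S\in\cT_F$, we see that $\lambda_1(P_S)<r_0$. Fix $x,y\in F$ and define
$$g_S(z):=\sum_{n\ge2}z^n\,\PP_x(X_1,\ldots,X_{n-1}\in S,\ X_n=y),\qquad u(z):=(I-zP_F)^{-1}(y,x).$$
Both functions are holomorphic on $\Omega$, and the rational function $u$ is not identically zero. For $t\in(0,1]$, consider
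$$\Pc:=P_F+P_S+t\,1_{\{x\}}P1_S+1_SP1_{\{y\}}\in\cT_F .$$
The matrix $\Phi_{\Pc}(z)$ is $zP_F$ plus the single entry $tg_S(z)$ at $(x,y)$. Thus (\ref{schur}) gives, on $\Omega$,
$$\det(I-z\Pc)=\det(I-zP_S)\,\det(I-zP_F)\,\big(1-t\,g_S(z)u(z)\big).$$
The left-hand side does not vanish on $\Omega$. Hence $\psi_S:=g_Su$ takes no value in $[1,+\infty)$. With the principal square root,
$$w_S:=\frac{1-\sqrt{1-\psi_S}}{1+\sqrt{1-\psi_S}}$$
maps $\Omega$ holomorphically into the unit disc, and $w_S(0)=0$. For each $R\in\Omega$ we have $\sup_S|w_S(R)|<1$, since otherwise a locally uniform limit of such functions would violate the maximum principle. As $\psi_S=4w_S/(1+w_S)^2$, the numbers $\psi_S(R)$ are bounded uniformly in $S$.

Choose a real $R\in(1/r,1/r_0)$ at which none of the finitely many functions $u$ vanishes. Then $\sup_Sg_S(R)<\infty$ for all $x,y\in F$. Letting $S\uparrow H$ and using recurrence, we get
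$$\max_{x\in F}\EE_x[R^{\tau_F}]<\infty .$$
In particular $P$ is positive recurrent.

\emph{Step 3: conclusion.} As the finite set $B$ increases to $\X$, we now have $\Phi_{P_B}\to\Phi_P$ uniformly in $|z|\le R$. By (\ref{schur}) and Hurwitz's theorem, $\det(I-\Phi_P)$ has at most one zero in $|z|<R$, counted with multiplicity. This zero is $1$, because $\Phi_P(1)$ is stochastic. By (\ref{ren}), $(1-z)U(z)$ extends holomorphically to $|z|<R$. So for $x,y\in F$ and $R_1\in(1/r,R)$, the sequence $P^n(x,y)$ converges with error $O(R_1^{-n})$. Its limit is $\pi(y)$ by the ergodic theorem. Proposition~\ref{pro-dec} applies with $G:=F$, and gives $\rho_*\le r$.
\end{proof}

%==========================================================
\section{Complements on Theorem~\ref{th-trunc}}\label{sec-corners}
%==========================================================

Let $\X:=\N$, and let $P_k:=P_{\{0,\ldots,k\}}$ be the $k$-th northwest corner. We first show that the corners alone may miss the failure of geometric ergodicity. We then show that this behaviour is exceptional.

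\subsection{A chain whose corners have a single nonzero eigenvalue}

\begin{pro}\label{pro-marker}
There is an irreducible, aperiodic and positive recurrent matrix $P$ on $\N$ such that $\lambda_2(P_k)=0$ for every $k$, while $\rho_*(P)=1$.
\end{pro}

\begin{proof}
The states are $0$ and the pairs $(j,i)$ with $0\le i<j$. They are listed as follows: first $0$, then the blocks $j=1,2,\ldots$, each in the order $(j,j-1),\ldots,(j,0)$. At each step an independent letter $l\in\N$ is drawn with probability $p_l$ proportional to $(l+1)^{-3}$. From $0$, the chain moves to $(l,0)$ if $l\ge1$ and stays at $0$ otherwise. From $(j,i)$, it moves to $(l,0)$ if $l\ge j$ and to $(j,i+1)$ otherwise, where $(j,j)$ means $0$.

The chain is irreducible and aperiodic. It can be at $(l,i)$ at time $n$ only if the letter $l>i$ was drawn at time $n-i$, provided it starts at $0$. Hence
$$P^n(0,0)\ge\prod_{i\ge0}\Big(1-\sum_{l>i}p_l\Big)>0,$$
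and the chain is positive recurrent. Let $H_N$ be the union of the blocks $j\ge N$. For $n\ge N$ we have $e_n(H_N)\ge\pi(n+1,0)\ge\pi(0)p_{n+1}$. So $\resc=1$ and $\rho_*=1$.

Let $B_j$ consist of $0$ and the first $j$ blocks. The transitions inside $B_j$ are those produced by letters $l\le j$. We claim that every word of length $n_j:=1+\cdots+j$ in these letters acts on $B_j$ as a constant map. This is clear if the word contains the letter $j$. Otherwise its first $j$ letters send $B_j$ into $B_{j-1}$, and induction applies. Thus the rows of $P_{B_j}^{n_j}$ indexed by $B_j$ are all equal, and $\lambda_2(P_{B_j})=0$.

Any other corner is obtained from some $B_j$ by adding states $(j+1,i)$ with $i\ge1$. These states lie on no cycle of the corner, so they do not change its nonzero spectrum.
\end{proof}

\subsection{At most two exceptional holding probabilities}

For $t\in[0,1)$, let $P^{(t)}$ be obtained from $P$ by replacing the row $P(0,\cdot)$ with $t\delta_0+(1-t)P(0,\cdot)$. It is again irreducible and recurrent. Define
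$$\rho_0(P):=\limsup_n|P^n(0,0)-\pi(0)|^{1/n},$$
with $\pi(0):=0$ in the null recurrent case. It is classical that $\rho_0(P)<1$ if and only if $\rho_*(P)<1$ \cite[Th.~15.0.1 and 16.0.1]{MT93}.

\begin{theo}\label{th-picard}
Let $P$ be irreducible and recurrent on $\N$. For all $t\in[0,1)$, with at most two exceptions,
$$\rho_0(P^{(t)})\le\limsup_k\lambda_2(P_k^{(t)})\le\rho_*(P^{(t)}).$$
For these $t$, the chain $P^{(t)}$ is geometrically ergodic if and only if $\limsup_k\lambda_2(P_k^{(t)})<1$.
\end{theo}

The proof uses Montel's theorem \cite{Sch93}: a family of meromorphic functions on a domain that omits three fixed distinct values is normal for the spherical metric.

\begin{proof}
The second inequality holds for every $t$ by Theorem~\ref{th-trunc}. Suppose that the first one fails at three values $t_1,t_2,t_3$. We order them so that the upper limit is largest at $t_1$, and we choose $r$ strictly between this upper limit and $\rho_0(P^{(t_1)})$. By recurrence, $\lambda_1(P_k^{(t_i)})\to1$. So for large $k$, the polynomial $\det(I-zP_k^{(t_i)})$ has a single zero $z_{k,i}$ in $|z|<1/r$. This zero is simple, and $z_{k,i}\to1$.

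Let $\phi_k$ be the generating function of first returns to $0$ for $P_k$. It is a rational function. Put $\chi_k(z):=(1-\phi_k(z))/(1-z)$. By (\ref{schur}) with $F:=\{0\}$,
$$\det(I-zP_k^{(t)})=\det(I-zP_{\{1,\ldots,k\}})\,(1-z)\big(t+(1-t)\chi_k(z)\big).$$
Let $\Omega:=\{|z|<1/r\}\setminus\{1\}$. On each compact subset of $\Omega$ and for large $k$, the function $\chi_k$ therefore omits the three values $-t_i/(1-t_i)$. By Montel's theorem, a subsequence converges spherically and locally uniformly on $\Omega$.

Along this subsequence, the functions $v_k:=1/(t_1+(1-t_1)\chi_k)$ also converge spherically. They eventually have no pole on any given compact subset of $\Omega$. In the unit disc they converge to
$$v(z):=(1-z)\sum_{n\ge0}z^n\,(P^{(t_1)})^n(0,0),$$
which is finite. By Hurwitz's theorem the limit is holomorphic on $\Omega$, so the $v_k$ are eventually uniformly bounded on each circle $|z|=R$ with $1<R<1/r$. The functions $(z_{k,1}-z)v_k(z)/(1-z)$ are holomorphic in $|z|<1/r$, and they converge to $v$ in the unit disc. Cauchy's estimates show that the Taylor coefficients of $v$ are $O(R^{-n})$. Letting $R\uparrow1/r$, we get $\rho_0(P^{(t_1)})\le r$, a contradiction.
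\end{proof}

%==========================================================
\section{Conclusion}
%==========================================================

Drift functions and finite truncations measure the same number $\rho_*=\max(\rho_\beta,\resc)$. For reversible kernels this number is the $\beta$-mixing rate. For general kernels it lies between that rate and its square root, and the total variation bound (\ref{TV}) controls it with the optimal exponent $p/(p+1)$.

Two limitations should be noted. The constants of Theorem~\ref{th-exact} are not explicit; explicit ones are given by Theorem~\ref{th-TV}(b), for rates above $\rho^{p/(p+1)}$. Also, Theorem~\ref{th-trunc} involves infinitely many truncations. A certificate from a single finite matrix still needs information on the tail of $P$, such as the drift condition used in \cite{HL14}. We do not know whether the supremum in Theorem~\ref{th-trunc} can be restricted to principal submatrices.

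\begin{thebibliography}{99}

\bibitem{Bax05} P.~H. Baxendale. Renewal theory and computable convergence rates for geometrically ergodic Markov chains. \emph{Ann. Appl. Probab.} 15:700--738, 2005.

\bibitem{Bed13} W. Bednorz. The Kendall's theorem and its application to the geometric ergodicity of Markov chains. arXiv:1301.1481, 2013.

\bibitem{Chen00} M.-F. Chen. Equivalence of exponential ergodicity and $L^2$-exponential convergence for Markov chains. \emph{Stochastic Process. Appl.} 87:281--297, 2000.

\bibitem{GLR22} M.~A. Gallegos-Herrada, D. Ledvinka and J.~S. Rosenthal. Equivalences of geometric ergodicity of Markov chains. arXiv:2203.04395, 2022.

\bibitem{HL14} L. Herv\'e and J. Ledoux. Approximating Markov chains and $V$-geometric ergodicity via weak perturbation theory. \emph{Stochastic Process. Appl.} 124:613--638, 2014. arXiv:1309.2857.

\bibitem{IR06} I. Ignatiouk-Robert. On the spectrum of Markov semigroups via sample path large deviations. \emph{Probab. Theory Related Fields} 134:44--80, 2006.

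\bibitem{KL99} G. Keller and C. Liverani. Stability of the spectrum for transfer operators. \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} 28:141--152, 1999.

\bibitem{Ken59} D.~G. Kendall. Unitary dilations of Markov transition operators, and the corresponding integral representations for transition-probability matrices. In \emph{Probability and Statistics: The Harald Cram\'er Volume}, 139--161, 1959.

\bibitem{MS95} V.~A. Malyshev and F.~M. Spieksma. Intrinsic convergence rate of countable Markov chains. \emph{Markov Process. Related Fields} 1:203--266, 1995.

\bibitem{MT93} S.~P. Meyn and R.~L. Tweedie. \emph{Markov Chains and Stochastic Stability}. Springer, 1993.

\bibitem{MT94} S.~P. Meyn and R.~L. Tweedie. Computable bounds for geometric convergence rates of Markov chains. \emph{Ann. Appl. Probab.} 4:981--1011, 1994.

\bibitem{NTu82} E. Nummelin and P. Tuominen. Geometric ergodicity of Harris recurrent Markov chains with applications to renewal theory. \emph{Stochastic Process. Appl.} 12:187--202, 1982.

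\bibitem{NTw78} E. Nummelin and R.~L. Tweedie. Geometric ergodicity and $R$-positivity for general Markov chains. \emph{Ann. Probab.} 6:404--420, 1978.

\bibitem{QH21} Q. Qin and J.~P. Hobert. On the limitations of single-step drift and minorization in Markov chain convergence analysis. \emph{Ann. Appl. Probab.} 31:1633--1659, 2021.

\bibitem{RR97} G.~O. Roberts and J.~S. Rosenthal. Geometric ergodicity and hybrid Markov chains. \emph{Electron. Comm. Probab.} 2:13--25, 1997.

\bibitem{RT01} G.~O. Roberts and R.~L. Tweedie. Geometric $L^2$ and $L^1$ convergence are equivalent for reversible Markov chains. \emph{J. Appl. Probab.} 38A:37--41, 2001.

\bibitem{Ros96} J.~S. Rosenthal. Markov chain convergence: from finite to infinite. \emph{Stochastic Process. Appl.} 62:55--72, 1996.

\bibitem{Sar02} O. Sarig. Subexponential decay of correlations. \emph{Invent. Math.} 150:629--653, 2002.

\bibitem{Sch93} J.~L. Schiff. \emph{Normal Families}. Springer, 1993.

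\bibitem{VJ62} D. Vere-Jones. Geometric ergodicity in denumerable Markov chains. \emph{Quart. J. Math. Oxford} 13:7--28, 1962.

\bibitem{WA24} G. Wolfer and P. Alquier. Optimistic estimation of convergence in Markov chains with the average-mixing time. arXiv:2402.10506, 2024.

\bibitem{Wu04} L. Wu. Essential spectral radius for Markov semigroups (I): discrete time case. \emph{Probab. Theory Related Fields} 128:255--321, 2004.

\end{thebibliography}

\end{document}
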